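\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\ev}{\varepsilon}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\nbc}{nbc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hilb}{Hilb}
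\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Inversion arrangements and complete intersections]{Inversion
arrangements and complete intersections in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an element of an arbitrary Coxeter group. We show that the
inversion arrangement of $w$ is free, with coexponents satisfying
$\prod_i(1+d_i)=|[e,w]|$, if and only if the cohomology ring of the Bruhat
interval $[e,w]$ is a complete intersection generated in degree one. In
particular these conditions always imply that $w$ is rationally smooth, with
Poincar\'e polynomial $\prod_i[d_i+1]_q$. The converse holds in every finite
Coxeter group, and fails in type $\widetilde A_2$. This extends a theorem of
Slofstra for finite Weyl groups, with a proof that uses neither the
classification nor a computer. Along the way, we show that every Bruhat order
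ideal of reflections in a finite Coxeter group cuts out a free arrangement.
\end{abstract}
\maketitle

\section{Introduction}

The exponents $m_1,\ldots,m_l$ of a finite Coxeter group $W$ can be read off
from three different objects. The length generating function of $W$ is
$\prod_i[m_i+1]_q$, where $[m]_q=1+q+\cdots+q^{m-1}$. The reflection arrangement
is free with coexponents $m_1,\ldots,m_l$. Finally, the coinvariant algebra is a
complete intersection with relations in degrees $m_1+1,\ldots,m_l+1$.

Each of these objects has an analogue for a single element $w$ of any Coxeter
group. The first is the Poincar\'e polynomial $P_w(q)=\sum_{x\le w}q^{\ell(x)}$
of the Bruhat interval $[e,w]$, and $w$ is called rationally smooth when
$P_w(q)$ is palindromic. The second is the arrangement $\mcI(w)$ defined by the
inversions of $w$. The third is a graded ring $\mcH(w)$ with Hilbert series
$P_w(q)$, which for a Weyl group is the cohomology ring of the Schubert variety
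$X(w)$.

Building on work of Oh, Postnikov, and Yoo in type $A$ \cite{OPY08}, Slofstra
\cite[Theorem 3.3]{Sl15} proved that an element $w$ of a finite Weyl group is
rationally smooth exactly when
\begin{equation}\label{E:star}
  \mcI(w)\text{ is free, and its coexponents satisfy }
  \prod_i(1+d_i)=|[e,w]|,
\end{equation}
and that $P_w(q)=\prod_i[d_i+1]_q$ in this case. One direction of his proof
rests on a list of the elements with no chain Billey-Postnikov decomposition,
and on computer calculations in type $E$. The other rests on the list of
singular patterns in \cite{BP05}. He asked whether the theorem holds for
arbitrary, or at least for all finite, Coxeter groups \cite[Section 8]{Sl15}.

In this paper we answer both forms of this question. We show that in every
Coxeter group, condition (\ref{E:star}) is equivalent to $\mcH(w)$ being a
complete intersection generated in degree one. Thus (\ref{E:star}) implies
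rational smoothness and the factorization of $P_w(q)$ with no hypothesis on $W$.
It also implies that the tangent arrangements at all points of $[e,w]$ are free
with the same coexponents. Conversely, we show that rational smoothness implies
(\ref{E:star}) whenever $W$ is finite, and we give a counterexample in an affine
Weyl group.

Some parts of this picture were known. When $X(w)$ is smooth, the vector field
method of Akyildiz and Carrell \cite{AC12} presents $H^*(X(w))$ as a complete
intersection and computes the exponents from heights of roots. In the same case,
Webster and Williamson \cite{WW08} showed that the Hochschild homology of the
Soergel bimodule of $w$ is an exterior algebra, and Slofstra \cite{Sl14} compared
the tangent arrangements at $w$ and at $e$ by Peterson translation. The latter
paper also characterizes freeness of $\mcI(w)$ in finite Weyl groups by pattern
avoidance. In types $H_3$ and $H_4$, the factorization of palindromic $P_w(q)$
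into $q$-integers follows from the Lehmer codes of Gaetz and Gao \cite{GG25}; see
also \cite{BS25}. Gaetz and Gao show in addition that rationally smooth elements
of infinite Coxeter groups need not have Grassmannian Billey-Postnikov
decompositions. We are not aware of an earlier result on (\ref{E:star}) outside
finite Weyl groups, or of an earlier proof of the factorization for all
rationally smooth elements which does not go type by type.

The proof has two independent parts. The first compares a Koszul complex over the
equivariant version of $\mcH(w)$ with the logarithmic polyvector fields of a
tangent arrangement. When the arrangement is free, a depth argument leaves only
two possible discrepancies, and they contribute to an Euler characteristic with
the same sign. Counting the elements of $[e,w]$ then forces both to vanish. The
second part shows that, for finite $W$, the tangent arrangement at $e$ is free
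for every $w$, because its module of derivations is a direct summand of a free
module of functions on $W$.

\subsection{Organization}
Section \ref{S:background} fixes notation, and Section \ref{S:main} states the
results. Section \ref{S:flowup} collects facts about functions on Bruhat graphs,
and Section \ref{S:hlss} contains two counting arguments. Freeness of Bruhat
ideals is proved in Section \ref{S:ideals}. The Koszul complex is studied in
Section \ref{S:koszul}, and the main theorems are deduced in Subsection
\ref{SS:proof}. Section \ref{S:further} describes what is left open.

\section{Background and notation}\label{S:background}

\subsection{Root systems and Coxeter groups}
Let $(W,S)$ be a Coxeter system of finite rank $l=|S|$, with length function
$\ell$ and Bruhat order $\le$. The group $W$ may be infinite unless we say
otherwise. Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$ and
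form $(\alpha_s,\alpha_{s'})=-2\cos(\pi/m_{ss'})$. We write $R=R^+\sqcup R^-$ for
the root system and $t_\alpha v=v-(v,\alpha)\alpha$ for the reflection in
$\alpha$. Distinct positive roots are never proportional.

The form on $V$ can be degenerate, so we fix a finite-dimensional space
$E\supseteq V$ with a nondegenerate symmetric form extending it, taking $E=V$ if
$W$ is finite. The same formula for $t_\alpha$ gives a faithful action of $W$ on
$E$ by isometries. For $g\in W$ let
\[ M(g)=(1-g)E\subseteq V, \qquad\text{so that}\qquad \ker(1-g)=M(g)^\perp. \]
For a subspace $U\subseteq V$, let $W_U=\{g\in W: M(g)\subseteq U\}$. This is the
pointwise stabilizer of $U^\perp$, and $t_\alpha\in W_U$ if and only if
$\alpha\in U$. The inversion set of $w$ is
\[ I(w)=\{\alpha\in R^+: w^{-1}\alpha\in R^-\}
       =\{\alpha\in R^+: t_\alpha w<w\}. \]

Suppose that $W$ is finite. Then $\dim M(g)$ is the absolute length $\ell'(g)$
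\cite{Ca72}, and $W_U$ is a reflection group with positive roots $R^+\cap U$
\cite[Theorem 1.12]{Hum90}. Write $\le_U$ for its Bruhat order. The next lemma is
the standard fact behind the flattening map of \cite{BP05}.

\begin{lemma}\label{L:coset}
If $W$ is finite, every coset $W_Uy$ contains a unique $y_0$ with
$I(y_0)\cap U=\emptyset$. If $v\le_U v'$ in $W_U$, then $vy_0\le v'y_0$.
\end{lemma}
\begin{proof}
An element $y_0$ of minimal length in the coset has no inversions in $U$. Hence
$y_0^{-1}$ preserves the signs of the roots in $U$, and
$I(vy_0)\cap U=I(v)\cap U$ for $v\in W_U$. The right side is the inversion set of
$v$ in $W_U$, and both claims follow.
\end{proof}

\subsection{Hyperplane arrangements}
For a subspace $U\subseteq V$ let $A_U=\Sym U$, graded with $U$ in degree one,
and let $A=A_V$. A finite set $\Phi\subseteq R^+\cap U$ defines an arrangement
$\mcA(\Phi)$ in $U^*$, with defining polynomial
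$\pi(\Phi)=\prod_{\alpha\in\Phi}\alpha$. We take $U=V$ unless another space is
specified. With $\iota_\alpha$ denoting contraction, put
\[ D^p_U(\Phi)=\{\theta\in A_U\otimes\Lambda^pU^* :
   \iota_\alpha\theta\equiv 0 \bmod \alpha \text{ for all }\alpha\in\Phi\}. \]
The arrangement is \emph{free} if its module of derivations $D^1_U(\Phi)$ is
free over $A_U$. The polynomial degrees $d_i$ of a homogeneous basis are then its
\emph{coexponents}.

Given a total order on $\Phi$, a \emph{broken circuit} is a minimal dependent
set with its largest element removed. We write $\nbc(\Phi)$ for the collection of
subsets containing no broken circuit. These sets are linearly independent, and
$\nbc(\Phi\cap U')$ consists of the members of $\nbc(\Phi)$ lying in the subspace
$U'$. The Poincar\'e polynomial of the arrangement is
$Q_{\mcA(\Phi)}(t)=\sum_{N\in\nbc(\Phi)}t^{|N|}$, for any choice of order. We use
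the following standard results, for which \cite{OT92} is a general reference.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:poincare} If $\Phi\ne\emptyset$ then $Q_{\mcA(\Phi)}(-1)=0$. If
  $\mcA(\Phi)$ is free then $Q_{\mcA(\Phi)}(t)=\prod_i(1+d_it)$ \cite{Te81}.
\item\label{A:saito} (Saito's criterion.) Any $\dim U$ homogeneous elements of
  $D^1_U(\Phi)$ which are independent over $A_U$, and whose polynomial degrees
  sum to at most $|\Phi|$, form a basis.
\item\label{A:wedge} If $\mcA(\Phi)$ is free then
  $D^p_U(\Phi)=\Lambda^pD^1_U(\Phi)$ \cite{ST87}.
\item\label{A:local} If $\mcA(\Phi)$ is free in $V^*$, then $\mcA(\Phi\cap U)$
  is free in $U^*$ for every $U$ \cite[Theorem 4.37]{OT92}.
\item\label{A:add} If $\mcA$ and $\mcA\setminus H$ are both free, then the
  coexponents of $\mcA$ are obtained from those of $\mcA\setminus H$ by raising
  one of them from $h-1$ to $h$. Here $h=|\mcA|-|\mcA^H|$, and $\mcA^H$ is the
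  restriction to $H$ \cite[Theorem 4.46]{OT92}.
\end{enumerate}

\subsection{Tangent arrangements and cohomology rings}
The \emph{Bruhat graph} on a set $B\subseteq W$ has an edge labelled
$\alpha\in R^+$ between $y$ and $t_\alpha y$ whenever both lie in $B$. The labels
at a vertex $x$ of $[e,w]$ form the set
\[ \Phi(x,w)=\{\alpha\in R^+: t_\alpha x\le w\}, \]
and we call $\mcA(x,w)=\mcA(\Phi(x,w))$ the \emph{tangent arrangement} at $x$.
The \emph{inversion arrangement} is $\mcI(w)=\mcA(w,w)=\mcA(I(w))$. Deodhar's
inequality, proved for all Coxeter groups by Dyer \cite{Dy93}, says that
\begin{equation}\label{E:deodhar}
  |\Phi(x,w)|\ge\ell(w)\qquad\text{for all }x\le w.
\end{equation}

For a finite set $B\subseteq W$ and $\Phi\subseteq R^+$, let $Z(B,\Phi)$ be the
graded $A$-algebra of functions $z:B\to A$ such that
\[ z(y)\equiv z(t_\alpha y)\bmod\alpha\qquad
   \text{whenever }\alpha\in\Phi\text{ and }y,t_\alpha y\in B. \]
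The \emph{structure algebra} and the \emph{cohomology ring} of $[e,w]$ are
\[ Z(w)=Z([e,w],R^+)\qquad\text{and}\qquad \mcH(w)=Z(w)/V\cdot Z(w). \]
For a finite Weyl group these are the equivariant and ordinary real cohomology
rings of $X(w)$, with degrees halved, but we will not use this. We need only the
following theorem of Kostant and Kumar \cite{KK86}. A proof for arbitrary Coxeter
groups can be found in \cite[Section 2.1]{Pa25}.

\begin{thm}\label{T:KK}
For every $u\in W$ there is a function $\xi^u:W\to A$, homogeneous of degree
$\ell(u)$, such that $\xi^u(y)\equiv\xi^u(t_\alpha y)\bmod\alpha$ for all $y\in W$
and $\alpha\in R^+$, $\xi^u(y)=0$ unless $y\ge u$, and $\xi^u(u)=\pi(I(u))$.
\end{thm}

\section{Main results}\label{S:main}

Our first theorem identifies what condition (\ref{E:star}) means in general.

\begin{thm}\label{T:main}
Let $w$ be an element of an arbitrary Coxeter group of rank $l$, and let
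$m_1,\ldots,m_l$ be non-negative integers. The following are equivalent.
\begin{enumerate}[(a)]
\item The arrangement $\mcI(w)$ is free with coexponents $m_1,\ldots,m_l$, and
  $\prod_i(1+m_i)=|[e,w]|$.
\item There is a graded isomorphism
  $\mcH(w)\cong\R[X_1,\ldots,X_l]/(f_1,\ldots,f_l)$, where $\deg X_i=1$ and $f_i$
  is homogeneous of degree $m_i+1$.
\end{enumerate}
If they hold, then $P_w(q)=\prod_i[m_i+1]_q$, so $w$ is rationally smooth, and
$\mcA(x,w)$ is free with coexponents $m_1,\ldots,m_l$ for every $x\le w$.
\end{thm}

\begin{thm}\label{T:finite}
Let $W$ be a finite Coxeter group. Then $w\in W$ is rationally smooth if and only
if the conditions of Theorem \ref{T:main} hold for some $m_1,\ldots,m_l$.
\end{thm}

Finiteness cannot be dropped from Theorem \ref{T:finite}. In fact both halves of
(\ref{E:star}) can fail even when $P_w(q)$ is a product of $l$ $q$-integers.

\begin{example}\label{Ex:affine}
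Let $W$ have type $\widetilde A_2$, with generators $s_0,s_1,s_2$, and put
$\delta=\alpha_0+\alpha_1+\alpha_2$. Let $u=s_1s_2s_1$, $v=s_0s_1s_2s_0$, and
$w=uv$. This is one of the twisted spiral elements of \cite{BC12}. Since $u$ is
the longest element of $\langle s_1,s_2\rangle$, the interval $[e,w]$ is a union
of right cosets of this subgroup. Their minimal representatives are $e$, $s_0$,
$s_0s_1$, $s_0s_2$, $s_0s_1s_2$, and $v$. Hence
\[ P_w(q)=[2]_q[3]_q(1+q+2q^2+q^3+q^4)=[3]_q^2\,[4]_q, \]
so $w$ is rationally smooth and $|[e,w]|=36$. The inversions of $w$ are
\[ \alpha_2,\qquad \alpha_1+k\delta,\qquad \alpha_1+\alpha_2+k\delta
   \qquad(k=0,1,2). \]
Exactly five planes contain three of these roots, and none contains more. So the
coefficient of $t^2$ in $Q_{\mcI(w)}(t)$ is $\binom72-5=16$, and by
\ref{A:poincare},
\[ Q_{\mcI(w)}(t)=(1+t)(1+6t+10t^2). \]
Thus $\mcI(w)$ is not free, and it has $Q_{\mcI(w)}(1)=34$ chambers rather than
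$36$.
\end{example}

The main additional ingredient in Theorem \ref{T:finite} is a family of free
arrangements.

\begin{defn}
A set $\Phi\subseteq R^+$ is a \emph{Bruhat ideal} if $\beta\in\Phi$,
$\alpha\in R^+$, and $t_\alpha\le t_\beta$ together imply $\alpha\in\Phi$. List a
finite Bruhat ideal as $\beta_1,\ldots,\beta_N$ with $\ell(t_{\beta_i})$ weakly
increasing. Its \emph{heights} are the numbers
\[ h_i=i-\bigl|\{\vspan(\beta_j,\beta_i): j<i\}\bigr|,\qquad 1\le i\le N. \]
\end{defn}

\begin{thm}\label{T:ideal}
If $W$ is finite and $\Phi$ is a Bruhat ideal, then $\mcA(\Phi)$ is free. For
$k\ge1$, the number of coexponents which are at least $k$ equals the number of
$i$ with $h_i=k$. In particular, $\mcA(e,w)$ is free for every $w\in W$.
\end{thm}

Theorem \ref{T:ideal} is an analogue of the theorem of Sommers and Tymoczko
\cite{ST06} and Abe, Barakat, Cuntz, Hoge, and Terao \cite{ABCHT16} on ideals in a
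crystallographic root poset. It leads to a version of the Akyildiz-Carrell
formula for elements which need not be smooth, in groups which need not be
crystallographic.

\begin{cor}\label{C:formulas}
Let $w$ be a rationally smooth element of a finite Coxeter group. Let
$m_1,\ldots,m_l$ be as in Theorem \ref{T:finite}, and let
$h_1,\ldots,h_{\ell(w)}$ be the heights of $\Phi(e,w)$. Then for every $x\le w$,
\[ P_w(q)=\prod_{i=1}^{\ell(w)}\frac{1-q^{h_i+1}}{1-q^{h_i}}
   \qquad\text{and}\qquad
   \sum_{y\le w}t^{\ell'(xy^{-1})}=\prod_{i=1}^l(1+m_it). \]
\end{cor}

\section{Flow-up families}\label{S:flowup}

Fix a total order $\prec$ on $W$ along which $\ell$ is weakly increasing. A
\emph{flow-up family} for $(B,\Phi)$ is a collection $(f_y)_{y\in B}$ of elements
of $Z(B,\Phi)$ such that $f_y(y')=0$ for $y'\prec y$, and
\[ f_y(y)=\pi\bigl(\{\alpha\in\Phi\cap I(y): t_\alpha y\in B\}\bigr). \]

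\begin{lemma}\label{L:flowup}
A flow-up family is an $A$-basis of $Z(B,\Phi)$. If one exists and $B'$ is an
initial segment of $(B,\prec)$, then restriction $Z(B,\Phi)\to Z(B',\Phi)$ is
surjective.
\end{lemma}
\begin{proof}
The family is independent by triangularity. Let $z\in Z(B',\Phi)$, and let $y$ be
the first vertex with $z(y)\ne0$. The congruences along the edges going down from
$y$ show that $f_y(y)$ divides $z(y)$. Subtracting a multiple of $f_y$ and
repeating, we write $z$ as a combination of restrictions of the $f_y$.
\end{proof}

By Theorem \ref{T:KK}, the restrictions of the $\xi^u$ with $u\le w$ are a flow-up
family for $([e,w],R^+)$. Hence $Z(w)$ is free over $A$, and $\mcH(w)$ has Hilbert
series $P_w(q)$. Let $\int z\in A$ be the coefficient of $\xi^w$ in $z\in Z(w)$.
For $y\le w$, put $\pi_y=\pi(\Phi(y,w))$, and let $\delta_y\in Z(w)$ be the
function equal to $\pi_y$ at $y$ and zero elsewhere. Note that $\delta_w=\xi^w$.

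The next lemma is a form of the criteria of Carrell-Peterson \cite{Ca94} and Kumar
\cite{Ku96}.

\begin{lemma}\label{L:regular}
Let $w$ be rationally smooth. For every $y\le w$ we have $|\Phi(y,w)|=\ell(w)$,
and $k_y=\int\delta_y$ is a nonzero real number. If $y$ and $y'=t_\alpha y$ both
lie in $[e,w]$, then
\begin{equation}\label{E:residue}
  k_y\,\frac{\pi_{y'}}{\alpha}+k_{y'}\,\frac{\pi_y}{\alpha}\equiv0\bmod\alpha.
\end{equation}
\end{lemma}
\begin{proof}
The Bruhat graph on $[e,w]$ has $\sum_{y\le w}\ell(y)$ edges. By palindromicity
this number is $\frac12\ell(w)\,|[e,w]|$, so equality holds everywhere in
(\ref{E:deodhar}). Since $\int$ lowers degrees by $\ell(w)$, each $k_y$ is a
constant.

Put $p=\pi_y/\alpha$ and $p'=\pi_{y'}/\alpha$. The function $z$ equal to $pp'$ at
$y$ and $y'$, and zero elsewhere, lies in $Z(w)$. Applying $\int$ to
$\alpha z=p'\delta_y+p\,\delta_{y'}$ gives (\ref{E:residue}). Neither $p$ nor $p'$
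is divisible by $\alpha$, so $k_y\ne0$ if and only if $k_{y'}\ne0$. The graph is
connected and $k_w=1$, so no $k_y$ vanishes.
\end{proof}

\section{The HLSS condition and $\nbc$-sets}\label{S:hlss}

Following \cite{Sl15}, we say that $w$ satisfies the \emph{HLSS condition} if
$|\nbc(I(w))|=|[e,w]|$. We need a version which is adapted to induction on
subspaces, and which makes sense at any vertex.

\begin{defn}
The \emph{local HLSS condition} holds at $x\le w$ if
\[ |[e,w]\cap W_Ux|=|\nbc(\Phi(x,w)\cap U)|
   \qquad\text{for every subspace }U\subseteq V. \]
\end{defn}

The next proof uses the injection of Hultman, Linusson, Shareshian, and
Sj\"ostrand \cite{HLSS09}. They work with finite groups, so we go through the
argument to show that finiteness is not needed.

\begin{prop}\label{P:hlss}
In any Coxeter group, if $w$ satisfies the HLSS condition, then the local HLSS
condition holds at $x=w$.
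\end{prop}
\begin{proof}
Fix a reduced word $s_1\cdots s_r$ for $w$, and order the inversions
$s_1\cdots s_{i-1}\alpha_{s_i}$ by the index $i$. For an $\nbc$-set
$N=\{\gamma_1<\cdots<\gamma_k\}$, put $t_N=t_{\gamma_1}\cdots t_{\gamma_k}$. The
element $t_Nw$ is obtained by deleting $k$ letters of the word, so $t_Nw\le w$.

We claim that $M(t_N)=\vspan N$. If $t_N$ fixes $v\in E$, then
\[ t_{\gamma_1}v-v=t_{\gamma_2}\cdots t_{\gamma_k}v-v
   \in\R\gamma_1\cap\vspan(\gamma_2,\ldots,\gamma_k)=0. \]
By induction on $k$, the fixed space of $t_N$ is $N^\perp$, as claimed.

A nonempty $\nbc$-set $N$ contains the largest element $\beta$ of
$I(w)\cap\vspan N$, since otherwise the circuit in $N\cup\{\beta\}$ would give a
broken circuit in $N$. So if $t_N=t_{N'}\ne e$, then $N$ and $N'$ have the same
span, and therefore the same largest element. Cancelling it and using induction,
we get $N=N'$.

Thus $N\mapsto t_Nw$ is an injection $\nbc(I(w))\to[e,w]$, and by hypothesis it is
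a bijection. Finally, $t_Nw\in W_Uw$ if and only if $N\subseteq U$.
\end{proof}

For $x=w$, the following proposition is due to Hultman \cite{Hu11}.

\begin{prop}\label{P:count}
If $W$ is finite and $w$ is rationally smooth, then the local HLSS condition holds
at every $x\le w$. Moreover,
$Q_{\mcA(x,w)}(t)=\sum_{y\le w}t^{\ell'(xy^{-1})}$.
\end{prop}
\begin{proof}
Let $\Phi=\Phi(x,w)$, and consider the Bruhat graph on $B_U=[e,w]\cap W_Ux$. It is
connected, because by Lemma \ref{L:coset} all vertices but one have a downward
edge. The degree of a vertex $y$ is $|\Phi(y,w)\cap U|$.

Suppose $y$ and $y'$ are joined by an edge with label $\alpha\in U$. By
(\ref{E:residue}) and unique factorization in $A/(\alpha)$, the images of
$\Phi(y,w)\setminus\{\alpha\}$ and $\Phi(y',w)\setminus\{\alpha\}$ in
$V/\R\alpha$ agree as multisets, up to nonzero scalars. Hence $y$ and $y'$ have
the same degree, and the graph is regular of degree $|\Phi\cap U|$. It is also
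bipartite, with parts given by the sign
$\det(xy^{-1})=(-1)^{\dim M(xy^{-1})}$. So either $\Phi\cap U=\emptyset$ and
$B_U=\{x\}$, or the two parts have equal size. By \ref{A:poincare}, in both cases
\[ \sum_{y\in B_U}(-1)^{\dim M(xy^{-1})}
   =\sum_{N\in\nbc(\Phi\cap U)}(-1)^{|N|}. \]
Since this holds for all $U$, induction on $\dim U$ gives
\[ |\{y\le w: M(xy^{-1})=U\}|=|\{N\in\nbc(\Phi):\vspan N=U\}|. \]
Both claims follow by summing over subspaces.
\end{proof}

\section{Freeness of Bruhat ideals}\label{S:ideals}

In this section $W$ is finite and $\Phi$ is a Bruhat ideal. We prove that
$Z(W,\Phi)$ is free, and then average over $W$. For ideals in a crystallographic
root poset, rings of this kind arise from regular semisimple Hessenberg varieties
and their twins \cite{AB21}, and a link between Hessenberg varieties and
derivations was found in \cite{AHMMS20}. The idea of reducing the existence of
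flow-up families to rank two is due to Guillemin and Zara \cite{GZ03}; see also
\cite{Mc14}. In our setting the reduction follows from an elementary lemma.

\begin{lemma}\label{L:crt}
Let $\Psi\subseteq R^+$, and let $g_\alpha\in A$ for $\alpha\in\Psi$. Suppose that
for every plane $U$ spanned by two elements of $\Psi$, the congruences
$g\equiv g_\alpha\bmod\alpha$ with $\alpha\in\Psi\cap U$ have a common solution
$g\in A$. Then the congruences with $\alpha\in\Psi$ have a common solution.
\end{lemma}
\begin{proof}
We use induction on $|\Psi|$, the case $|\Psi|\le1$ being trivial. Pick
$\beta\in\Psi$. After subtracting a solution for $\Psi\setminus\{\beta\}$, we may
assume $g_\alpha=0$ for $\alpha\ne\beta$. For each plane $U$ spanned by $\beta$
and another element of $\Psi$, the hypothesis says that
$\pi((\Psi\cap U)\setminus\{\beta\})$ divides $g_\beta$ in $A/(\beta)$. These
divisors are pairwise coprime in $A/(\beta)$. Hence $g_\beta$ is congruent modulo
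$\beta$ to a multiple of $\pi(\Psi\setminus\{\beta\})$, and this multiple is a
solution.
\end{proof}

\begin{lemma}\label{L:dihedral}
Suppose $W$ has rank two. For every $v\in W$ there is $f\in Z(W,\Phi)$ with
$f(v)=\pi(\Phi\cap I(v))$ and $f(y)=0$ unless $y\ge v$.
\end{lemma}
\begin{proof}
Let $S=\{s,s'\}$ and $|W|=2m$. Recall that $y<y'$ if and only if
$\ell(y)<\ell(y')$. Number the positive roots so that $t_{\beta_k}=ss's\cdots$ and
$t_{\beta_{m+1-k}}=s'ss'\cdots$, both products having $2k-1$ factors. Since
$\ell(t_{\beta_k})=2\min(k,m+1-k)-1$, we can write
\[ \Phi=\{\beta_1,\ldots,\beta_a\}\cup\{\beta_{m+1-b},\ldots,\beta_m\},
   \qquad a+b\le m,\quad|a-b|\le1. \]
By symmetry we may assume that $v=ss's\cdots$ has length $j$, so that
$I(v)=\{\beta_1,\ldots,\beta_j\}$. If $j\le a$, take $f=\xi^v$.

Now let $j>a$. Put $r=\min(b,m-j)$, and let $u=s'ss'\cdots$ have length $r$. Then
$\Phi\setminus I(v)=I(u)$. If $r=0$, let $f$ be $\pi(\Phi)$ at $v$ and zero
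elsewhere. Otherwise $P_u(q)=[2]_q[r]_q$, so $u$ is rationally smooth, and
\[ [e,u]=\{g_iu: 0\le i\le 2r-1\}, \]
where $g_i=\cdots s'ss'$ is the alternating product of $i$ factors ending in $s'$.
The reflection labelling an edge of $[e,u]$ has the form $g_{i'}g_i^{-1}$ with
$i'-i$ positive and odd. It is therefore either $g_{2r-1}=t_{\beta_{m+1-r}}$, or
an alternating product of at most $2r-3$ factors. Since $r\le b$ and $r-1\le a$,
all edge labels of $[e,u]$ lie in $\Phi$.

With $k_y$ and $\pi_y$ as in Lemma \ref{L:regular} for the interval $[e,u]$, we
can thus define a function $f:W\to A$ by
\[ f(g_iv)=(-1)^i\,k_{g_iu}\,\frac{\pi(\Phi)}{\pi_{g_iu}}
   \qquad(0\le i\le2r-1), \]
and $f=0$ elsewhere. Right multiplication by $u^{-1}v$ preserves edge labels. If
an edge with label $\alpha\in\Phi$ leaves the support of $f$ at $g_iv$, then
$\alpha\notin\Phi(g_iu,u)$, so $\alpha$ divides $f(g_iv)$. Along an edge inside
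the support, the required congruence follows from (\ref{E:residue}). Hence
$f\in Z(W,\Phi)$, and $f(v)=\pi(\Phi)/\pi(I(u))=\pi(\Phi\cap I(v))$. Finally, for
$1\le i\le2r-1$ the element $g_iv$ is an alternating product of $i+j$ factors,
where $j<i+j<2m-j$. So it is longer than $v$.
\end{proof}

\begin{prop}\label{P:free}
The $A$-module $Z(W,\Phi)$ is free.
\end{prop}
\begin{proof}
Let $y\in W$, let $B=\{y': y'\prec y\}$, and let $z\in Z(B,\Phi)$. We claim that
$z$ extends to $B\cup\{y\}$. This amounts to solving the congruences
$g\equiv z(t_\alpha y)\bmod\alpha$ for $\alpha\in\Psi=\Phi\cap I(y)$.

Let $U$ be a plane spanned by two elements of $\Psi$. Then $W_U$ is dihedral, and
$\Phi\cap U$ is a Bruhat ideal for $W_U$ by Lemma \ref{L:coset}. Write
$W_Uy=W_Uy_0$ as in that lemma. Translating the functions of Lemma
\ref{L:dihedral} by $v\mapsto vy_0$ gives a flow-up family for $(W_Uy,\Phi)$. By
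Lemma \ref{L:flowup}, the restriction of $z$ to $B\cap W_Uy$ extends to $W_Uy$.
The value of this extension at $y$ solves the congruences with
$\alpha\in\Psi\cap U$. The claim now follows from Lemma \ref{L:crt}.

Applying the claim repeatedly, we can extend the function which is zero on $B$ and
$\pi(\Psi)$ at $y$ to all of $W$. Doing so for every $y$ gives a flow-up family
for $(W,\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ideal}]
Let $W$ act $A$-linearly on $A\otimes V^*$, through the second factor only. For
$\theta\in A\otimes V^*$ we have
$\theta-t_\alpha\theta=\theta(\alpha)\otimes(\alpha,\cdot)$. So $\theta$ lies in
$D^1_V(\Phi)$ if and only if $t_\alpha\theta\equiv\theta\bmod\alpha$ for all
$\alpha\in\Phi$. In that case $F_\theta(y)=y^{-1}\theta$ defines an element of
$Z(W,\Phi)\otimes V^*$. Conversely, given $F\in Z(W,\Phi)\otimes V^*$, put
\[ \rho(F)=\frac1{|W|}\sum_{y\in W}yF(y). \]
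For $\alpha\in\Phi$ we have
$t_\alpha\rho(F)=|W|^{-1}\sum_y yF(t_\alpha y)\equiv\rho(F)\bmod\alpha$, so
$\rho(F)\in D^1_V(\Phi)$. Both maps are $A$-linear, and $\rho(F_\theta)=\theta$.
By Proposition \ref{P:free}, the graded module $D^1_V(\Phi)$ is a direct summand
of a free module, and hence is free.

Each set $\{\beta_1,\ldots,\beta_i\}$ is itself a Bruhat ideal, so it defines a
free arrangement. The hyperplanes of the restriction to $\ker\beta_i$ correspond
to the planes $\vspan(\beta_j,\beta_i)$ with $j<i$. By \ref{A:add}, adding
$\beta_i$ raises one coexponent from $h_i-1$ to $h_i$. This gives the stated rule.
\end{proof}

\section{The Koszul complex}\label{S:koszul}

In this section $W$ is again arbitrary. Fix $x\le w$, and let $\Phi=\Phi(x,w)$.
Our goal is the following criterion.

\begin{prop}\label{P:criterion}
Suppose that
\begin{enumerate}[(i)]
\item $A\delta_x$ is a direct summand of the $A$-module $Z(w)$,
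\item $\mcA(x,w)$ is free with coexponents $m_1,\ldots,m_l$, and
\item the local HLSS condition holds at $x$.
\end{enumerate}
Then condition (b) of Theorem \ref{T:main} holds.
\end{prop}

For a subspace $U\subseteq V$, put $B_U=[e,w]\cap W_Ux$ and $\Phi_U=\Phi\cap U$.
All edges of $B_U$ have labels in $U$. Let $Z_U$ be the $A_U$-algebra of functions
$B_U\to A_U$ satisfying the congruences along these edges. It has rank $|B_U|$,
and $Z_V=Z(w)$. Let $\delta_U\in Z_U$ be $\pi(\Phi_U)$ at $x$ and zero elsewhere.

Identify $a\otimes b\in E\otimes E$ with the operator $v\mapsto(a,v)b$, and let
$\tau(g)$ be the tensor corresponding to $1-g$. This operator has image $M(g)$ and
kernel $M(g)^\perp$. Hence $\tau(g)=\sum_ia_i\otimes b_i$, where $(a_i)$ and
$(b_i)$ are both bases of $M(g)$. A direct calculation gives
$\tau(gt_\alpha)=\tau(g)+\alpha\otimes g\alpha$. It follows that for
$\lambda\in U^*$, the formula
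\[ \sigma_\lambda(y)=(1\otimes\lambda)\,\tau(xy^{-1}),\qquad y\in B_U, \]
defines an element of $Z_U$ of degree one, and that
\begin{equation}\label{E:sigma}
  \sigma_\lambda(x)=0,\qquad
  \sigma_\lambda(t_\alpha x)=\lambda(\alpha)\alpha,\qquad
  \{\sigma_\lambda(y):\lambda\in U^*\}=M(xy^{-1})
\end{equation}
for $\alpha\in\Phi_U$ and $y\in B_U$.

Let $K_U=Z_U\otimes\Lambda^\bullet U^*$ be the Koszul complex with differential
$d\lambda=\sigma_\lambda$. We give $U^*$ degree one, so that $d$ preserves
degrees. At the vertex $x$ the differential is zero, and at $t_\alpha x$ it is
$\alpha\,\iota_\alpha$. So a cycle $c$ satisfies
$\iota_\alpha c(x)\equiv\iota_\alpha c(t_\alpha x)=0\bmod\alpha$ for every
$\alpha\in\Phi_U$, and evaluation at $x$ induces maps
\[ \ev_U^p:H_p(K_U)\longrightarrow D^p_U(\Phi_U). \]
We first show that these maps are compatible with localization.

\begin{lemma}\label{L:localize}
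Let $\mfp$ be a prime ideal of $A_U$, and put $U'=\mfp\cap U$ and
$L=(A_U)_\mfp$.
\begin{enumerate}[(a)]
\item Restriction to $B_{U'}$ and to its complement gives a product decomposition
  $Z_U\otimes_{A_U}L=(Z_{U'}\otimes_{A_{U'}}L)\times Z''$.
\item If all the maps $\ev^p_{U'}$ are isomorphisms, then so are all the
  localizations $(\ev^p_U)_\mfp$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $L$ is flat over both $A_U$ and $A_{U'}$. So $Z_U\otimes L$ and
$Z_{U'}\otimes L$ consist of the $L$-valued functions on $B_U$ and $B_{U'}$
satisfying the edge congruences. An edge from $B_{U'}$ to $B_U\setminus B_{U'}$
has its label outside $U'$. This label is a unit in $L$, so the edge imposes no
condition. This proves (a).

The ring $\prod_{y\in B_U\setminus B_{U'}}L$ is integral over $Z''$. Hence every
maximal ideal of $Z''$ has the form $\{z: z(y)\in\mfp L\}$ for some
$y\in B_U\setminus B_{U'}$. For such $y$ we have $M(xy^{-1})\not\subseteq U'$, so
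some $\sigma_\lambda(y)$ is a unit by (\ref{E:sigma}). Thus the $\sigma_\lambda$
generate the unit ideal of $Z''$, and their Koszul complex over $Z''$ is exact.

Let $N\subseteq U^*$ be the annihilator of $U'$, and choose a splitting
$U^*\cong(U')^*\oplus N$. For $\lambda\in N$, the function $\sigma_\lambda$
vanishes on $B_{U'}$. Therefore
\[ H_\bullet(K_U)\otimes_{A_U}L
   =\bigl(H_\bullet(K_{U'})\otimes_{A_{U'}}L\bigr)\otimes\Lambda^\bullet N. \]
Roots outside $U'$ are units in $L$, and $\iota_\alpha$ kills $N$ for
$\alpha\in U'$. So in the same way
\[ D^\bullet_U(\Phi_U)\otimes_{A_U}L
   =\bigl(D^\bullet_{U'}(\Phi_{U'})\otimes_{A_{U'}}L\bigr)
    \otimes\Lambda^\bullet N. \]
Under these identifications $(\ev_U)_\mfp$ is $\ev_{U'}\otimes1\otimes1$, which
proves (b).
\end{proof}

\begin{lemma}\label{L:split}
If $A\delta_x$ is a direct summand of $Z(w)$, then $Z_U$ and $Z_U/A_U\delta_U$ are
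free $A_U$-modules for every $U$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L:localize}(a) to the space $V$ and the prime $\mfp=UA$. Over
$L=A_\mfp$, the function $\delta_x$ is a unit multiple of $\delta_U$. Hence
$Z_U\otimes L$ and $(Z_U/A_U\delta_U)\otimes L$ are direct summands of the free
module $Z(w)\otimes L$. Now $L$ is faithfully flat over the localization of $A_U$
at its homogeneous maximal ideal. So both modules are free at that ideal, and
being finitely generated and graded, they are free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:criterion}]
We show by induction on $n=\dim U$ that all the maps $\ev^p=\ev^p_U$ are
isomorphisms. If $n=0$ then $B_U=\{x\}$, and this is clear. Let $n\ge1$. Write
$K_p$ for the $p$th term of $K_U$, and $C_p$, $G_p$, and $H_p=C_p/G_p$ for its
cycles, boundaries, and homology. Write $D^p=D^p_U(\Phi_U)$. By Lemma
\ref{L:split} the $K_p$ are free. By \ref{A:local} and \ref{A:wedge},
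$\mcA(\Phi_U)$ is free, say with coexponents $d_1,\ldots,d_n$, and
$D^p=\Lambda^pD^1$ is free for all $p$.

Let $\mfm=UA_U$. Every prime $\mfp\ne\mfm$ has $\mfp\cap U\ne U$. So by Lemma
\ref{L:localize}(b) and induction, the kernel and cokernel of each $\ev^p$ have
finite length.

\emph{Step 1: the ends of the complex.} The map $\ev^0$ is surjective, since $Z_U$
contains the constants. The module $H_n$ is the annihilator in $Z_U$ of all the
$\sigma_\lambda$. By (\ref{E:sigma}) it consists of the functions supported at
$x$, so it is $A_U\delta_U$. Since $D^n=\pi(\Phi_U)A_U\otimes\Lambda^nU^*$, the
map $\ev^n$ is an isomorphism. Also, $G_{n-1}\cong Z_U/A_U\delta_U$ is free.

\emph{Step 2: depth.} Depth is taken with respect to $\mfm$, and the zero module
has infinite depth. In a short exact sequence $0\to M'\to M\to M''\to0$ we have
\begin{align*}
  \depth M&\ge\min(\depth M',\depth M''),\\
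  \depth M''&\ge\min(\depth M,\depth M'-1).
\end{align*}
In particular, if $n\ge2$ then $\depth C_p\ge2$, because $C_p$ is the kernel of a
map of free modules.

Suppose $2\le p\le n-1$ and $\depth G_p\ge p+1$. By Step 1, this inequality holds
for $p=n-1$. Then $\depth H_p\ge2$. A module of positive depth has no nonzero
submodule of finite length, so $\ev^p$ is injective. Its cokernel then has
positive depth and finite length, so it is zero. Thus $H_p\cong D^p$ is free. It
follows that $\depth C_p\ge p+1$, and that $G_{p-1}\cong K_p/C_p$ has depth at
least $p$.

By descending induction, $\ev^p$ is an isomorphism for all $p\ge2$. If $n\ge2$, we
also get $\depth G_1\ge2$, so that $\depth H_1\ge1$ and $\ev^1$ is injective. If
$n=1$, then $\ev^1$ is injective by Step 1.

\emph{Step 3: the Euler characteristic.} Only $\ker\ev^0$ and $\coker\ev^1$
remain. Since $Z_U$ is free of rank $|B_U|$, its Hilbert series is $b(q)/(1-q)^n$
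for a polynomial $b$ with $b(1)=|B_U|$. Hence
\[ \sum_p(-1)^p\Hilb H_p=\sum_p(-1)^p\Hilb K_p=b(q). \]
In our grading $D^1$ has a basis in degrees $d_i+1$, so as in \cite{ST87},
\[ \sum_p(-1)^p\Hilb D^p=\frac{\prod_i(1-q^{d_i+1})}{(1-q)^n}
   =\prod_i[d_i+1]_q. \]
Subtracting, we obtain
\[ b(q)-\prod_i[d_i+1]_q=\Hilb(\ker\ev^0)+\Hilb(\coker\ev^1). \]
At $q=1$, the left side is $|B_U|-|\nbc(\Phi_U)|=0$, by \ref{A:poincare} and
hypothesis (iii). So both modules on the right vanish, and the induction is
complete.

\emph{Step 4: the presentation.} Take $U=V$, choose a basis
$\lambda_1,\ldots,\lambda_l$ of $V^*$, and put $\sigma_i=\sigma_{\lambda_i}$.
Since $\ev^0$ is an isomorphism, $Z(w)=A+\sum_i\sigma_iZ(w)$. By induction on
degree, the $\sigma_i$ generate $Z(w)$ over $A$. So $Z(w)=A[X_1,\ldots,X_l]/J$
with $X_i\mapsto\sigma_i$, and evaluation at $x$ shows that $J$ is contained in
the ideal $(X)=(X_1,\ldots,X_l)$. Therefore
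\[ J/(X)J\cong\Tor_1^{A[X]}\bigl(Z(w),A[X]/(X)\bigr)\cong H_1(K_V)
   \cong D^1_V(\Phi). \]
By the graded Nakayama lemma, $J$ is generated by $l$ homogeneous elements of
degrees $m_i+1$. Reducing modulo $V$ gives the required presentation of $\mcH(w)$.
\end{proof}

\begin{rmk}
For finite $W$ and $x=e$, the complex $K_V$ computes the Hochschild homology of
$Z(w)$. The isomorphism $H_\bullet(K_V)\cong\Lambda^\bullet D^1_V(\Phi)$ is then a
version of the theorem of Webster and Williamson \cite{WW08} on smooth Schubert
varieties, with the generators identified as logarithmic derivations.
\end{rmk}

In the other direction, a presentation of $\mcH(w)$ gives a basis of derivations
at every vertex.

\begin{prop}\label{P:converse}
If condition (b) of Theorem \ref{T:main} holds, then $P_w(q)=\prod_i[m_i+1]_q$,
and $\mcA(x,w)$ is free with coexponents $m_1,\ldots,m_l$.
\end{prop}
\begin{proof}
Since $\mcH(w)$ is finite-dimensional, $f_1,\ldots,f_l$ is a regular sequence.
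This gives the formula for $P_w(q)$, and in particular $\sum_im_i=\ell(w)$.

We claim that the $\sigma_\lambda$, $\lambda\in V^*$, span the degree one part of
$\mcH(w)$. They vanish at $x$, so their span in $Z(w)$ meets the constants $V$
trivially and embeds in $\mcH(w)$. This span has the same dimension as
$M=\sum_{y\le w}M(xy^{-1})$, because $\sigma_\lambda=0$ exactly when $\lambda$
kills $M$. The group $W_M$ contains every $xy^{-1}$ with $y\le w$, so it contains
$x$ and all of $[e,w]$. Hence $\alpha_s\in M$ for each simple reflection $s\le w$.
So $\dim M$ is at least the coefficient of $q$ in $P_w(q)$, proving the claim.

Thus $X_i\mapsto\sigma_i$ defines a surjection $\R[X]\to\mcH(w)$. It differs from
the surjection in (b) by a linear change of variables, so its kernel has
generators of degrees $m_1+1,\ldots,m_l+1$. By Nakayama's lemma $A[X]\to Z(w)$ is
also surjective. Let $J$ be its kernel. Since $Z(w)$ is free over $A$, the module
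$J/VJ$ is the kernel of $\R[X]\to\mcH(w)$. So $J$ is generated by homogeneous
elements $F_1,\ldots,F_l$ of degrees $m_i+1$.

Evaluating at $x$ shows that $F_i\in(X)$. Write
$F_i\equiv\sum_ja_{ij}X_j\bmod(X)^2$ with $a_{ij}\in A$, and put
$\theta_i=\sum_ja_{ij}\otimes\lambda_j$, which has polynomial degree $m_i$. For
$\alpha\in\Phi$, evaluating $F_i$ at $t_\alpha x$ and using (\ref{E:sigma}) gives
$\alpha\,\theta_i(\alpha)\equiv0\bmod\alpha^2$. Hence $\theta_i\in D^1_V(\Phi)$.

After tensoring with the fraction field of $A$, the ring $Z(w)$ becomes a product
of fields, in which every ideal equals its square. So over this field
$(X)=(X)^2+J$, which means that the matrix $(a_{ij})$ is invertible. The
$\theta_i$ are therefore independent over $A$. Their degrees sum to $\ell(w)$,
which is at most $|\Phi|$ by (\ref{E:deodhar}). By \ref{A:saito} they form a
basis.
\end{proof}

\subsection{Proof of main results}\label{SS:proof}

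\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (a). We apply Proposition \ref{P:criterion} at $x=w$. Hypothesis (i) holds
because $\delta_w=\xi^w$ belongs to a basis of $Z(w)$, and (ii) is assumed. By
\ref{A:poincare}, $w$ satisfies the HLSS condition, so (iii) follows from
Proposition \ref{P:hlss}. Thus (b) holds.

Assume (b). Proposition \ref{P:converse} gives the final assertions of the
theorem, and taking $x=w$ and $q=1$ in them gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
One direction is part of Theorem \ref{T:main}. For the other, let $w$ be
rationally smooth. This time we apply Proposition \ref{P:criterion} at $x=e$.
Hypothesis (i) holds because $\int\delta_e$ is a nonzero constant, by Lemma
\ref{L:regular}. Hypothesis (ii) is Theorem \ref{T:ideal}, and (iii) is
Proposition \ref{P:count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:formulas}]
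By Theorems \ref{T:main} and \ref{T:finite}, every $\mcA(x,w)$ has coexponents
$m_1,\ldots,m_l$. The first formula follows from Theorem \ref{T:ideal} and the
identity $[m+1]_q=\prod_{k=1}^m(1-q^{k+1})/(1-q^k)$. The second follows from
Proposition \ref{P:count} and \ref{A:poincare}.
\end{proof}

\section{Further directions}\label{S:further}

Theorem \ref{T:main} says exactly which elements of an infinite Coxeter group
satisfy (\ref{E:star}), but it does not describe the remaining rationally smooth
elements. In Example \ref{Ex:affine}, the polynomial $P_w(q)$ still has the form
of the Hilbert series of a complete intersection. We have not been able to decide
the following.

\begin{question}
Let $w$ be a rationally smooth element of an infinite Coxeter group. Is $\mcH(w)$
a complete intersection, if generators of any degree are allowed?
\end{question}

A positive answer would show that (\ref{E:star}) holds exactly when $w$ is
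rationally smooth and $\mcH(w)$ is generated in degree one. Our proof of Theorem
\ref{T:finite} averages over $W$, so it does not apply.

For finite Weyl groups, \cite{Sl15} also shows that $\mcI(w)$ is inductively free
when $w$ is rationally smooth, and determines when it is supersolvable. Our method
gives freeness only, and does not address the part of Slofstra's question which
concerns supersolvability.

\begin{question}
In an arbitrary Coxeter group, does (\ref{E:star}) imply that $\mcI(w)$ is
inductively free?
\end{question}

\end{document}
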